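# Boolean Matching Reversible Circuits without Inverses: Near-Optimal Algorithms and Exponential Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boolean matching asks for the negations and wire permutations that make two circuits equal. For black-box $n$-bit reversible circuits whose inverses are unavailable, Chen and Jiang solved matching up to input negation and permutation with $O(n^2)$ quantum queries. They left open matching up to input negation and output permutation. We solve the first problem with $O(n\log n)$ queries in polynomial time. This is optimal within a factor $O(\log n)$ for reversible circuits, and optimal within a constant when the circuits may be arbitrary unitaries. We show that the second problem has quantum query complexity $\Theta(2^{n/2})$, and that a classical algorithm comes within a factor $O(n\log n)$ of this bound. Altogether, exactly eight of the sixteen matching equivalences can be solved with polynomially many quantum queries.

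## 1 Introduction

A *reversible circuit* on $n$ wires computes a permutation of the $n$-bit strings. Such circuits form the oracle parts of many quantum algorithms. Their synthesis benefits from recognizing that two of them differ only by negated or reordered wires, a task known as *Boolean matching*.

Chen and Jiang [1] began the study of this task for black-box reversible circuits. In their notation, X-Y equivalence allows transformations of type X on the inputs and type Y on the outputs. Each type is I (none), N (negation), P (permutation), or NP (both). Their main result is a quantum algorithm for NP-I equivalence with $O(n^2\log(1/\epsilon))$ queries and failure probability $\epsilon$, whereas classical algorithms need exponentially many queries. They also reduced UNIQUE-SAT to N-N and P-P equivalence. One case, N-P without inverse circuits, remained open. Venere et al. [2] later applied Simon's algorithm to the matching of general vector Boolean functions. We know of no improvement to the NP-I bound and no resolution of the N-P case.

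This work obtains both, as summarized in Table 1. All of our lower bounds are unconditional and hold for adaptive quantum algorithms.

**Table 1: Query complexity without inverse circuits, at constant error.**

| Equivalence | Previous result [1] | New upper bound | New quantum lower bound |
|---|---|---|---|
| NP-I | quantum $O(n^2)$ | quantum $O(n\log n)$ | $\Omega(n)$ |
| NP-I, arbitrary unitaries | same algorithm | quantum $O(n\log n)$ | $\Omega(n\log n)$ |
| P-I, P-N | classical $O(n)$ | | $\Omega(n)$ |
| N-P | open | quantum $O(2^{n/2})$; classical $O(2^{n/2}n\log n)$ | $\Omega(2^{n/2})$ |
| the seven that subsume N-N or P-P | UNIQUE-SAT-hard | | $\Omega(2^{n/2}n^{-1/4})$ |

Like the algorithm of [1], our NP-I algorithm uses the swap test [3]. It saves queries by reusing states after nearly deterministic measurements. That device is well known [4, 5], and it has also been applied to swap tests for graph isomorphism [6].

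The N-P lower bound is the main technical contribution. It rests on the fact that a circuit without an inverse leaves garbage that is hard to erase. Aaronson [7] and Holman, Ramachandran and Yirka [8] proposed this as a source of hardness. Elbassioni, Gajjala and Ray [9] used random garbage to separate such oracles exponentially from the usual XOR oracles. In our setting the garbage has only about $n/2$ bits, and the bound must hold up to the square root of the domain size. We use a one-directional adversary argument in the tradition of [10, 11], guided by the idea of recording queries [12, 13], with a potential function built from transpositions.

Section 2 recalls the tools, and Section 3 defines the problem. Sections 4 and 5 treat the tractable and intractable equivalences. Section 6 concludes.

## 2 Preliminaries

### 2.1 Reversible Circuits

Let $\mathbb B=\{0,1\}$. We identify a reversible circuit with its permutation matrix. For $\nu\in\mathbb B^n$, the circuit $C_\nu$ maps $x$ to $x\oplus\nu$. For a permutation $\pi$ of the wires, $C_\pi$ moves bit $i$ to position $\pi(i)$, and we abbreviate $C_\pi(x)$ as $\pi x$. Two different wire permutations agree on at most half of all strings.

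### 2.2 Quantum Computation

We write $X\preceq Y$ when $Y-X$ is positive semidefinite. The swap test measures the projector $(I+\mathrm{SWAP})/2$, and it accepts $|\phi\rangle|\phi'\rangle$ with probability $(1+|\langle\phi|\phi'\rangle|^2)/2$. For projectors $E_1,\dots,E_r$, telescoping gives

$$\|E_r\cdots E_1\psi-\psi\|\le\sum_{l=1}^r\|(I-E_l)\psi\|. \tag{1}$$

We use two published results.

* **Inversion [8].** For a permutation $\rho$ of $d$ points, $\rho^{-1}(0)$ can be found with bounded error using $O(\sqrt d)$ calls to $|x\rangle\mapsto|\rho(x)\rangle$.
* **Search [14].** Finding the unique marked item among $d$ items with bounded error requires $\Omega(\sqrt d)$ quantum membership queries.

## 3 Problem Formulation

**Problem 1 (X-Y matching [1]).** Two $n$-bit reversible circuits $C_1,C_2$ are given as black boxes. It is promised that $C_1=g_yC_2g_x$ for some $g_x$ of type X and $g_y$ of type Y. Output any such pair.

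As in [1], a quantum query applies $|x\rangle\mapsto|C_1(x)\rangle$ or $|x\rangle\mapsto|C_2(x)\rangle$ in place. Inverses are unavailable unless stated otherwise. An algorithm is a sequence of queries interleaved with oracle-independent unitaries and followed by a measurement. The default error bound is $1/3$ on every instance.

Fixing the order of the calls loses at most a factor of two. Indeed, every reversible circuit fixes $|+\rangle^{\otimes n}$, so a call can be skipped coherently by swapping in that state. In the variant with arbitrary unitaries $C_1,C_2$, calls are uncontrolled.

## 4 Tractable Equivalences

### 4.1 NP-I Equivalence

**Proposition 1.** *If $C_1=C_2C_\pi C_\nu$, then $\pi$ and $\nu$ can be found with probability at least $1-\epsilon$ using $O(n\log(n/\epsilon))$ parallel queries and $O(n^3\log(n/\epsilon))$ other gates. This holds for arbitrary unitary $C_2$. For reversible circuits, there is also a zero-error algorithm with $O(n\log n)$ expected queries.*

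Let $|j,c\rangle$ be the state with $|c\rangle$ on wire $j$ and $|+\rangle$ on all other wires. Distinct states of this form have inner product $0$ or $1/2$. Since a NOT gate fixes $|+\rangle$,

$$C_1|i,0\rangle=C_2|\pi(i),\nu(i)\rangle .$$

It therefore suffices to match $n$ states against a list of $2n$ states.

**Algorithm 1.** Let $k=\lceil 2\log_{8/5}(4n^2/\epsilon)\rceil$.

1. For each $i$, store $k$ copies of $C_1|i,0\rangle$ in a bank $X_i$.
2. For each $(j,c)$, store $k$ copies of $C_2|j,c\rangle$ in a bank $Y_{j,c}$.
3. For each triple $(i,j,c)$ in turn:
   * Run $k$ swap tests between corresponding registers of $X_i$ and $Y_{j,c}$, without measuring them.
   * Compute and measure the single bit stating that all $k$ tests accept. Then undo the swap-test circuits.
   * If the bit is 1, set $\pi(i)=j$ and $\nu(i)=c$.

*Proof of Proposition 1.* The algorithm makes $3nk$ queries and performs $2n^2$ measurements of $O(nk)$ gates each. Each measurement is projective, with accepting projector $((I+\mathrm{SWAP})/2)^{\otimes k}$.

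Let $\psi$ be the state after step 2, and let $E_l$ project onto the correct outcome of the $l$th measurement. A matching triple accepts $\psi$ with certainty. Because $C_2$ preserves inner products, any other triple accepts $\psi$ with probability at most $(5/8)^k$. By (1), all outcomes are correct with probability

$$\|E_{2n^2}\cdots E_1\psi\|^2\ge 1-4n^2(5/8)^{k/2}\ge1-\epsilon .$$

For reversible circuits, a candidate $g$ satisfies $C_1(x)=C_2(gx)$ exactly when $gx=C_\pi C_\nu x$. The map $C_\pi C_\nu$ is determined by its values on $0^n$ and on the $\lceil\log_2n\rceil$ strings that list the binary digits of the wire indices. Hence $O(\log n)$ classical queries verify a candidate exactly. Repeating Algorithm 1 with $\epsilon=1/3$ until verification succeeds gives zero error. ∎

The saving has a cost in memory: Algorithm 1 holds $O(n^2\log(n/\epsilon))$ qubits, compared with $O(n)$ in [1].

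### 4.2 Lower Bounds for P-I, P-N, and NP-I Equivalences

**Theorem 1.**
*(a) For reversible circuits, each of P-I, P-N, and NP-I matching requires $(1/2-o(1))n$ quantum queries.*
*(b) For arbitrary unitaries, NP-I matching requires $(1/2-o(1))n\log_2n$ queries.*

*Proof.* Let $d=2^n$. Draw $C$ uniformly from the permutation matrices in (a), and from the Haar measure on $U(d)$ in (b). Put $C_2=C$ and $C_1=CC_\pi$ for a uniform $\pi$. The only valid answer is $\pi$ with no negation. For P-N, this follows by first evaluating at $0^n$.

We use the standard Choi description of query algorithms [15]. Write $|U\rangle\!\rangle=\sum_xU|x\rangle\otimes|x\rangle$, and call the two factors the output and the input. If the $q$ calls are $U_1,\dots,U_q$, the final state is linear in $\bigotimes_t|U_t\rangle\!\rangle$. So there are operators $E_\pi\succeq0$ such that the success probability is $\frac1{n!}\sum_\pi\mathrm{tr}(E_\pi J_\pi)$. Here $J_\pi$ is the average over $C$ of $\bigotimes_t|U_t\rangle\!\rangle\langle\!\langle U_t|$.

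Each $J_\pi$ is obtained from

$$J^{(q)}=\mathbb E_C\,\big(|C\rangle\!\rangle\langle\!\langle C|\big)^{\otimes q}$$

by conjugating the inputs of the $C_1$ calls with a wire permutation. Suppose that $J^{(q)}\preceq\beta J_*$, where $J_*$ is invariant under these conjugations and $\sum_\pi\mathrm{tr}(E_\pi J_*)\le1$. Then the success probability is at most $\beta/n!$. We find such a $J_*$ in each case.

Let the representation $C\mapsto C^{\otimes q}$ contain the irreducible representation $\lambda$, of dimension $D_\lambda$, with multiplicity $m_\lambda$. Let $\Pi_\lambda$ be its isotypic projector. Schur orthogonality gives

$$J^{(q)}=\sum_\lambda\frac{m_\lambda}{D_\lambda}Q_\lambda \tag{2}$$

for mutually orthogonal projectors $Q_\lambda\preceq\Pi_\lambda\otimes I$.

(a) Write $\sum_\lambda(m_\lambda/D_\lambda)\Pi_\lambda=\beta\sigma$ with $\mathrm{tr}\,\sigma=1$, and take $J_*=\sigma\otimes I$. This operator describes a physical experiment: each query input is discarded and replaced by the next register of the state $\sigma$. It thus meets both conditions.

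The factor $\beta=\sum_\lambda m_\lambda^2$ is the dimension of the commutant. It equals the number of orbits of the symmetric group on $2q$-tuples of strings. An orbit is determined by its pattern of equalities, so $\beta\le(2q)^{2q}$. The inequality $(2q)^{2q}\ge\frac23n!$ gives (a).

(b) We may assume $q\le d/3$. We compare $J^{(q)}$ with the projector $\mathrm{Sym}_q$ onto the symmetric subspace of $(\mathbb C^{d^2})^{\otimes q}$, as in [16, 17]. That subspace is the support of $J^{(q)}$, since a polynomial vanishing on $U(d)$ is zero. By the hook-content formula, $m_\lambda/D_\lambda=q!/\prod_{(i,j)\in\lambda}(d+j-i)$. So (2) yields

$$\frac{q!}{(d+q)^q}\,\mathrm{Sym}_q\preceq J^{(q)}\preceq\frac{q!}{(d-q)^q}\,\mathrm{Sym}_q .$$

Let $q_1$ and $q_2$ count the calls to $C_1$ and $C_2$. Since $\mathrm{Sym}_q\preceq\mathrm{Sym}_{q_1}\otimes\mathrm{Sym}_{q_2}$,

$$J^{(q)}\preceq\binom q{q_1}\Big(\frac{d+q}{d-q}\Big)^qJ^{(q_1)}\otimes J^{(q_2)}\preceq4^q\,J^{(q_1)}\otimes J^{(q_2)} .$$

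The operator $J_*=J^{(q_1)}\otimes J^{(q_2)}$ describes two independent Haar-random circuits, so it meets both conditions. The inequality $4^q\ge\frac23n!$ gives (b). ∎

In particular, the classical $O(n)$-query algorithms of [1] for P-I and P-N are optimal even among quantum algorithms.

## 5 Intractable Equivalences

### 5.1 Hardness of N-P Equivalence

**Theorem 2.** *For N-P equivalence without inverse circuits, finding $\nu$ and $\pi$ with $C_1=C_\pi C_2C_\nu$ requires $\Omega(2^{n/2})$ quantum queries.*

We derive this from the following statement, proved in Section 5.2.

**Theorem 3.** *Let $F\subset[M]$ have size $K\ge1$, let $L=M-K\ge K$, and put $\eta=K/L$. An algorithm makes $q$ in-place queries on a register $Q$ to a uniformly random permutation $\rho$ of $[M]$. In experiment 0 it runs unchanged. In experiment 1, the $t$th query is followed by a $\rho$-independent unitary $Z_t$ that is the identity on the subspace $Q\notin F$. If the algorithm identifies each experiment with probability at least $2/3$, then*

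$$q\ge\min\{K/16,\ 1/(20000\,\eta)\}.$$

*Proof of Theorem 2.* Let $n\ge2$, $M=2^{n-1}$, and $K=2^{\lceil n/2\rceil-1}$. Let $\sigma$ exchange wires $2i-1$ and $2i$ for every $i\le\lfloor n/2\rfloor$. It fixes exactly $2K$ strings.

Partition $\mathbb B^n$ into pairs $\{e(0,z),e(1,z)\}$ indexed by $z\in[M]$. For $z\in F$, these are $K$ arbitrary pairs of fixed strings. For $z\notin F$, they are the two-element orbits of $\sigma$. Thus

$$\sigma e(b\oplus1,z)=e(b\oplus[z\in F],z).$$

Write an input as $(b,z)$, with $b$ its first bit. For $w\in\mathbb B$, define

$$C_2(b,z)=e(b,\rho z),\qquad C_1(b,z)=e\big(b\oplus w[\rho z\in F],\,\rho z\big).$$

If $w=0$, then $C_1=C_2$. If $w=1$, then $C_1(b,z)=\sigma C_2(b\oplus1,z)$. Both instances satisfy the promise.

Every wire permutation fixes $0^n$, so every valid answer has

$$\nu=C_1^{-1}(0^n)\oplus C_2^{-1}(0^n). \tag{3}$$

The negation is therefore unique, and its first bit is $w$.

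A call to either circuit consists of a query to $\rho$ followed by the known map $e$. When $w=1$, a call to $C_1$ also flips $b$ between these two steps if $Q\in F$. This is the situation of Theorem 3, with $1/\eta=2^{\lfloor n/2\rfloor}-1$. ∎

With XOR oracles, Grover search would distinguish these instances in $O(2^{n/4})$ queries. The proof of Theorem 3 must therefore use the in-place form of a query.

### 5.2 Hardness of Detecting a Change on Known Outputs

Assume throughout that $q\le K/16$. Keep $\rho$ in a register $R$, initialized to the uniform superposition. A query is then $O|\rho\rangle|x\rangle=|\rho\rangle|\rho(x)\rangle$.

For a permutation $\gamma$ of $[M]$, let $\Lambda_\gamma|\rho\rangle=|\gamma\rho\rangle$. Let $\tilde\Lambda_\gamma=\Lambda_\gamma\otimes\gamma$, where the second factor acts on $Q$. If $X$ is a linear combination of the $\Lambda_\gamma$, let $\tilde X$ be the same combination of the $\tilde\Lambda_\gamma$. Directly from the definitions,

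$$OX=\tilde XO. \tag{4}$$

Write $T_{yz}$ for $\Lambda_{(y\,z)}$, with $T_{yy}=I$. Let $P$ be the average of $\Lambda_\gamma$ over the permutations $\gamma$ supported on $F$. Both $P$ and $\tilde P$ are projectors. Superscripts $F$ and $\bar F$ denote the components of a vector with $Q\in F$ and $Q\notin F$.

**Placements.** A *placement* is a tuple of $q$ distinct points of $[M]$. All amplitudes have degree at most $q$ in the indicators $[\rho(x)=y]$. So $R$ stays in the span $V$ of the vectors

$$e_{\mathbf x,\mathbf y}=\sum_{\rho:\,\rho\mathbf x=\mathbf y}|\rho\rangle,$$

where $\mathbf x,\mathbf y$ are placements.

We have $\Lambda_\gamma e_{\mathbf x,\mathbf y}=e_{\mathbf x,\gamma\mathbf y}$. Hence $V$ is a quotient of a direct sum of copies of the permutation representation on placements. By complete reducibility, $V$ embeds isometrically in such a direct sum, compatibly with every $\Lambda_\gamma$. We fix an embedding and regard all states as lying there. We use $O$ only through (4), which the embedding does not affect.

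Let $N_y$ project onto the placements that occupy $y$, and put $N_S=\sum_{y\in S}N_y\preceq qI$. Vectors below may include further registers, on which these operators act trivially.

**Lemma 1.**

*(i) For $y\ne z$, we have $\frac12N_y-N_z\preceq I-T_{yz}\preceq2(N_y+N_z)$.*

*(ii) For a vector $v$, a point $y$, and a nonempty set $S$, put $p=\|(I-N_y)v\|^2$ and $s=\langle v|N_{S\cup\{y\}}|v\rangle/|S|$. Then*

$$\tfrac12p-3s\le\frac1{|S|}\sum_{z\in S}\langle v|T_{yz}|v\rangle\le\tfrac32p+3s .$$

*(iii) For vectors $v_y$ and real numbers $\mu_y$,*

$$\sum_{y,z}\mu_y\mu_z\langle v_z|T_{yz}|v_y\rangle\ge-\sum_{y,z}\mu_z^2\|N_zv_y\|^2 .$$

*Proof.* For $y\ne z$, split $v=v_{00}+v_{01}+v_{10}+v_{11}$ according to the occupancy of $y$ and $z$. The operator $T=T_{yz}$ fixes $v_{00}$, exchanges sectors $01$ and $10$, and preserves sector $11$.

(i) The upper bound holds because $I-T$ has norm at most 2 and vanishes on sector $00$. For the lower bound,

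$$\langle v|I-T|v\rangle=\tfrac12\|v-Tv\|^2\ge\|v_{10}-Tv_{01}\|^2\ge\tfrac12\|v_{10}\|^2-\|v_{01}\|^2\ge\tfrac12\|N_yv\|^2-\|N_zv\|^2 .$$

(ii) The same splitting gives

$$\langle v|T_{yz}|v\rangle=p+\delta_z+2\,\mathrm{Re}\,\langle(I-N_y)v\,|\,T_{yz}N_y(I-N_z)v\rangle,$$

where $\delta_z=\langle v_{11}|T|v_{11}\rangle-\|v_{01}\|^2$. Thus $|\delta_z|\le\|N_zv\|^2$. The identity also holds for $z=y$, with $\delta_y=\|N_yv\|^2$.

The operator $H=\sum_{z\in S}T_{yz}N_y(I-N_z)$ moves the entry at $y$ to an empty point of $S$. A placement $c$ has at most $|S|$ images. Each image has at most as many preimages as $c$ has entries in $S\cup\{y\}$. Cauchy–Schwarz therefore gives

$$\|Hv\|^2\le|S|\,\langle v|N_{S\cup\{y\}}|v\rangle=|S|^2s.$$

So the average in (ii) differs from $p$ by at most $s+2\sqrt{ps}\le p/2+3s$.

(iii) For $y\ne z$, write $T_{yz}=T_{yz}(I-N_z)+N_yT_{yz}N_z$. The second term contributes at most

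$$\tfrac12\big(\mu_y^2\|N_yv_z\|^2+\mu_z^2\|N_zv_y\|^2\big)$$

in absolute value. It remains to show that the first terms, together with the terms $y=z$, have a nonnegative sum.

Consider pairs $(c,y)$ of a placement and a point. Declare $(c,y)\sim(T_{yz}c,z)$ when $z=y$ or $z$ is empty in $c$. This is an equivalence relation, with two kinds of class:

* If $y$ is empty, the class consists of $c$ paired with each of its empty points.
* If $y$ is occupied, the class consists of all relocations of that entry, with the distinguished point following it.

Let $v_y(c)$ be the component of $v_y$ at $c$. The sum in question equals

$$\sum_{\text{classes }\mathcal C}\Big\|\sum_{(c,y)\in\mathcal C}\mu_yv_y(c)\Big\|^2\ge0 .\qquad∎$$

Informally, Grover search needs to query preimages of $F$ without holding a record of which point of $F$ they map to. The next lemma bounds the total weight of such queries.

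**Lemma 2.** *In either experiment, let $\Psi_t$ be the state immediately after the $t$th application of $O$, and put $r_t=\|\tilde P\Psi_t^F\|$. Then $\sum_{t=1}^qr_t^2\le500\,\eta q$.*

*Proof.* Define

$$A=\frac1L\sum_{y\in F,\,z\notin F}(I-T_{yz}),\qquad B=\frac1K\sum_{\{y,z\}\subseteq F}(I-T_{yz}),\qquad\Phi=10A-2B .$$

Lemma 1(i) gives $A\succeq\frac12N_F-\eta qI$ and $B\preceq2N_F$. Hence

$$\Phi\succeq N_F-10\eta q\,I. \tag{5}$$

The expectation of $\Phi$ is initially zero, and only $O$ can change it.

Fix $t$. Write $\Psi_t=\sum_yv_y\otimes|y\rangle_Q$, and put $m_t=\langle\Psi_t|N_F|\Psi_t\rangle$. By (4), the query increases the expectation of $I-T_{yz}$ by

$$\langle\Psi_t|\tilde T_{yz}-T_{yz}|\Psi_t\rangle=2\,\mathrm{Re}\langle v_z|T_{yz}|v_y\rangle-\langle v_y|T_{yz}|v_y\rangle-\langle v_z|T_{yz}|v_z\rangle .$$

Introduce the four real numbers

$$a=\frac1L\sum_{y\in F,\,z\notin F}\langle v_y|T_{yz}|v_y\rangle,\qquad h=\frac1L\,\mathrm{Re}\sum_{y\in F,\,z\notin F}\langle v_z|T_{yz}|v_y\rangle,$$

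$$b=\frac1K\sum_{y,z\in F}\langle v_y|T_{yz}|v_y\rangle,\qquad g=\frac1K\sum_{y,z\in F}\langle v_z|T_{yz}|v_y\rangle .$$

The expectation of $A$ increases by at most $2h-a+\eta$, and that of $B$ increases by exactly $g-b$. So the increase of $\Phi$ satisfies

$$\Delta_t\le(2b-10a)+20h-2g+10\eta. \tag{6}$$

We make three estimates.

*First,* let $p=\sum_{y\in F}\|(I-N_y)v_y\|^2$. Lemma 1(ii) with $S=[M]\setminus F$ gives $a\ge p/2-3q/L\ge p/2-3\eta$. With $S=F$, it gives $b\le3p/2+3m_t/K$. Thus

$$2b-10a\le6m_t/K+30\eta. \tag{7}$$

*Second,* apply Lemma 1(iii) with $\mu_y=1$ on $F$ and $\mu_y=-10\eta$ elsewhere. We have $\eta L=K$ and $(\sum_{y\notin F}\|v_y\|)^2\le L$. So the left side is at most $K(g-20h+100\eta)$. The right side is at least $-m_t-100\eta^2q$, and $\eta q\le K$. Thus

$$20h\le g+m_t/K+200\eta. \tag{8}$$

*Third,* $g=\langle\Psi_t^F|G|\Psi_t^F\rangle$ for the Hermitian operator

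$$G=\frac1K\sum_{y,z\in F}T_{yz}\otimes|z\rangle\langle y|.$$

Put $u=\tilde P\Psi_t^F$ and $u'=\Psi_t^F-u$. Invariance of $u$ gives $T_{yz}u_y=u_z$ for $y,z\in F$, so $Gu=u$. Since $u'\perp u$, we get $g=r_t^2+\langle u'|G|u'\rangle$.

Lemma 1(iii), with $\mu$ the indicator of $F$, bounds the last term below by $-\langle u'|N_F|u'\rangle/K$. Since $N_F$ commutes with $\tilde P$,

$$g\ge r_t^2-m_t/K. \tag{9}$$

Substituting (7)–(9) into (6) gives

$$\Delta_t\le-r_t^2+8m_t/K+240\eta.$$

Let $m=\max_tm_t$. Sum over the first $t$ queries, and use (5) and $8q/K\le1/2$:

$$m_t+\sum_{i\le t}r_i^2\le m/2+250\eta q .$$

Choosing $t$ with $m_t=m$ shows that $m\le500\eta q$. Choosing $t=q$ then proves the lemma. ∎

*Proof of Theorem 3.* Choose a uniformly random injection $\iota:F\to[M]\setminus F$, and let $\gamma=\prod_{y\in F}(y\ \iota(y))$. Put $\Sigma=\mathbb E\,\Lambda_\gamma$. Both $\Sigma$ and $\tilde\Sigma$ are Hermitian contractions.

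Each point outside $F$ lies in $\iota(F)$ with probability $\eta$. Consequently, the blocks of $\tilde\Sigma$ for the splitting of $Q$ into $F$ and $\bar F$ behave as follows.

* The block $F\to F$ is zero.
* The block $\bar F\to F$ has norm at most $\sqrt\eta$. Indeed, it sends $\xi$ to $\mathbb E\,\tilde\Lambda_\gamma\xi^{\iota(F)}$, where $\xi^{\iota(F)}$ is the component with $Q\in\iota(F)$, and $\mathbb E\|\xi^{\iota(F)}\|^2\le\eta\|\xi\|^2$. The block $F\to\bar F$ is its adjoint.
* The block $\bar F\to\bar F$ is $\sum_{z\notin F}\mathbb E\big[\mathbf 1_{z\notin\iota(F)}\Lambda_\gamma\big]\otimes|z\rangle\langle z|$. It is within $\eta$ of $\Sigma\otimes I$ in norm.

Let $\chi_t$ be the average of the state vectors of the two experiments after query $t$, including $Z_t$. Put $W_t=\|\Sigma P\chi_t\|^2$. Then $W_0=1$, and the unitaries common to both experiments do not change $W_t$.

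Let $\chi$ be the average just after the $t$th application of $O$, before $Z_t$, and put $\xi=\tilde P\chi$. By (4), $W_{t-1}=\|\tilde\Sigma\xi\|^2$. On $Q\notin F$, the unitary $Z_t$ acts trivially and $\tilde P=P$. Hence $W_t\ge\|\Sigma\xi^{\bar F}\|^2$.

Also $\|\xi^F\|\le\bar r_t$, where $\bar r_t\le1$ is the mean of the two values of $r_t$. The block estimates now give

$$W_{t-1}\le\big(\sqrt{W_t}+\eta+\sqrt\eta\,\bar r_t\big)^2+\eta\le W_t+8\eta+\bar r_t^{\,2}.$$

By Lemma 2 and convexity, $\sum_t\bar r_t^{\,2}\le500\eta q$. Therefore

$$\|\chi_q\|^2\ge W_q\ge1-508\eta q.$$

The inner product of the two final states thus has real part at least $1-1016\eta q$. If $q<1/(20000\eta)$, this exceeds $2\sqrt2/3$. The trace distance is then below $1/3$, so no measurement identifies both experiments with probability $2/3$. ∎

### 5.3 Algorithms for N-P Equivalence

**Proposition 2.** *N-P matching can be solved with $O(2^{n/2})$ quantum queries, and with $O(2^{n/2}n\log n)$ classical randomized queries.*

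*Proof.* The quantum algorithm inverts both circuits at $0^n$ using [8] and obtains $\nu$ from (3). The circuits $C_1$ and $C_2C_\nu$ are then I-P equivalent. The algorithm of [1] for that case finds $\pi$ with $O(\log n)$ queries.

For the classical bound, let $(\nu_0,\pi_0)$ be a solution. Call $(\nu,\pi)$ *close* if $C_1(x)=\pi C_2(x\oplus\nu)$ for at least $9/10$ of all $x$. We first filter out the candidates that are not close, and then eliminate the rest one at a time.

*Filtering.* Choose $r=O(n\log n)$ random strings $x_i$, with $2^nn!(9/10)^r\le1/10$. Query $C_1(x_i\oplus\nu')$ for every $\nu'$ supported on the first $\lfloor n/2\rfloor$ wires. Query $C_2(x_i\oplus\nu'')$ for every $\nu''$ supported on the other wires. Each candidate with $\nu=\nu'\oplus\nu''$ is thereby tested at the independent uniform points $x_i\oplus\nu'$. With probability at least $9/10$, only close candidates survive.

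*Counting.* For a close candidate, put $h=\nu\oplus\nu_0$ and $\theta=\pi^{-1}\pi_0$. Then

$$C_2(z\oplus h)=\theta C_2(z)$$

for at least $9/10$ of all $z$. Applying this relation twice shows that $\theta^2$ fixes at least $8/10$ of all strings. For two close candidates, four applications show that $\theta\theta'$ and $\theta'\theta$ agree on at least $6/10$ of all strings. Hence $\theta^2=1$ and $\theta\theta'=\theta'\theta$. The relation and the bijectivity of $C_2$ also show that $h=h'$ if and only if $\theta=\theta'$.

The permutations $\theta$ thus generate an elementary abelian 2-group. On an orbit of $2^e$ wires, it acts through a group of order $2^e$, and $e\le2^e/2$. Its order is therefore at most $2^{n/2}$. So there are at most $2^{n/2}$ close candidates, and their negations are distinct.

*Elimination.* A wire permutation whose square is the identity fixes at least a $2^{-n/2}$ fraction of all strings. Query $C_2$ at $\lceil2^{n/2}\ln(10\,n!)\rceil$ random points. With probability at least $9/10$, every such permutation fixes some observed output.

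Take two surviving candidates $(\nu,\pi)$ and $(\nu',\pi')$. The permutation $\pi^{-1}\pi'=\theta\theta'$ squares to the identity, so $\pi y=\pi'y$ for some observed $y=C_2(z)$. The candidates predict this same value for $C_1(z\oplus\nu)$ and $C_1(z\oplus\nu')$, respectively. Since $C_1$ is injective, a single query at $z\oplus\nu$ refutes one of them. A true solution is never refuted, so at most $2^{n/2}$ further queries finish the task. ∎

The classical bound counts queries only, since the filtering step enumerates all candidates.

### 5.4 Hardness of the Remaining Equivalences

A routine reduction from search completes the classification.

**Proposition 3.** *Each of N-N, P-P, N-NP, NP-N, P-NP, NP-P, and NP-NP matching requires $\Omega(2^{n/2}n^{-1/4})$ quantum queries, even with both inverses.*

*Proof.* For a string $b$ of weight $\lfloor n/2\rfloor$, let $\tau_b$ exchange $b$ with its complement and fix all other strings. Any two of these maps are conjugate by a negation, and also by a wire permutation. Let $C_2=\tau_{b_0}$ be known and $C_1=\tau_b$ be unknown. All seven promises hold, and any valid answer determines $C_1$.

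There are at least $\frac12\binom n{\lfloor n/2\rfloor}$ disjoint possible pairs. A call to $\tau_b=\tau_b^{-1}$ is simulated by two membership queries for its pair: compute membership, conditionally complement the string, and uncompute membership. The search bound [14] gives the claim. ∎

## 6 Conclusions and Future Work

We reduced the cost of NP-I matching from $O(n^2)$ to $O(n\log n)$ quantum queries. We also determined the quantum query complexity of N-P matching without inverses to be $\Theta(2^{n/2})$. Together with the algorithms of [1], these results give a dichotomy when inverses are unavailable. The equivalences I-I, I-N, I-P, I-NP, N-I, P-I, P-N, and NP-I take polynomially many quantum queries, and the other eight take exponentially many.

Two gaps remain. For NP-I matching of reversible circuits, our bounds differ by a factor of $\log n$. By Theorem 1(b), an algorithm with $o(n\log n)$ queries could not work for arbitrary unitaries. We have also not determined the exact exponents for the seven equivalences of Proposition 3.
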